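# The maximal number of stable load flow solutions in radial networks with power flow reversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution feeder that exports power can have more than one stable operating point. Earlier studies found two such points numerically in small systems. This paper determines how many there can be. When the loads restore constant power by adjusting their admittances, a radial network with $m$ load buses has at most $2^{m-1}$ stable load flow solutions, and this number is attained for every $m$. It is still attained when all voltage magnitudes must lie in an arbitrarily narrow band around the nominal value. The upper bound follows from a degree argument. The construction rests on a formula that expresses the principal minors of the stability matrix as voltage sensitivities. Two three-bus feeders are also analyzed. The first has two stable solutions within the $\pm10\%$ voltage limits. The second has two stable solutions although both of its loads consume active and reactive power.

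## I. Introduction

Distribution grids are operated on the premise that the demands determine the operating point. The load flow equations have many solutions, but all except one are expected to be unstable or to violate the voltage limits. Several theorems support this premise. Chiang and Baran proved uniqueness of the feasible solution for radial networks with practical parameter values [4]. Radial networks with a uniform $R/X$ ratio have a unique high voltage solution whenever they are solvable [5], and DC grids have at most one long-term voltage stable operating point [6].

Nguyen and Turitsyn showed that the premise can fail under power flow reversal. They computed two stable solutions of a three-bus feeder [1], and simulated transitions between two stable states in three-bus and thirteen-bus systems [2], [3]. Parallel copies of a bistable three-bus feeder give $2^{\lfloor m/2\rfloor}$ stable solutions with $m$ load buses. We know of no larger count for this model. The total number of solutions of a radial network of $PQ$ buses is at most $2^m$ (see [1], [7], and [8] for other topologies), but this count ignores stability. Multistability of phase angles at fixed voltage magnitudes [9], [10] concerns a different model.

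Three questions remain from this work. The first is the largest possible number of stable solutions. The second is whether the additional solutions can comply with voltage standards. A compliant pair is reported in [1], but its members lie on opposite sides of one nose, and Section III shows that such a pair cannot both be stable under the load dynamics of [2], [3]. Those later papers found a compliant second state only with tap changers, and left the question open for other grids. The third is whether reversal is necessary for multistability, as asserted in [1].

We show that the maximum is exactly $2^{m-1}$, that no voltage band reduces it, and that two stable solutions can coexist without reversal.

Section II counts the solution branches. Section III derives the upper bound and a stability criterion. Section IV constructs feeders that attain the bound, which is the main contribution. Section V treats the three-bus examples.

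## II. Solution branches of radial networks

### A. Load flow equations

The network is a tree with slack bus $0$, where $V_0=1$, and load buses $1,\dots,m$. Line $k$ joins bus $k$ to its parent $k^-$. Its impedance $z_k\ne0$ has nonnegative real and imaginary parts, and there are no shunts. A *feeder* is a line leaving the slack bus together with everything it supplies.

Let $U_k=|V_k|^2$, and let $s_k=p_k+jq_k$ be the power consumed at bus $k$, so that generation is negative. A *solution* is a vector of nonzero voltages at which each $s_k$ equals the demand $S_k=P_k+jQ_k$.

Let $\ell_k$ be the squared current magnitude in line $k$, $G_k$ the power entering the line, and $F_k=G_k-z_k\ell_k$ the power leaving it. The branch flow equations [11] are

$$
\begin{aligned}
G_k&=\sum_{l\succeq k}(S_l+z_l\ell_l),\\
U_k&=U_{k^-}-2\,\mathrm{Re}(\bar z_kG_k)+|z_k|^2\ell_k,\\
0&=H_k:=U_{k^-}\ell_k-|G_k|^2,
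\end{aligned}
\tag{1}
$$

where the sum runs over $k$ and its descendants.

A *chain* is a network with $k^-=k-1$. Its equations can be written as

$$
F_k=s_k+G_{k+1},\qquad G_k=F_k+z_k\frac{|F_k|^2}{U_k},\qquad U_{k-1}U_k=|U_k+\bar z_kF_k|^2,
\tag{2}
$$

with $G_{m+1}=0$. Given $U_m$, these relations determine $U_{m-1},\dots,U_0$ in turn. Each positive solution with $U_0=1$ gives a load flow solution through $V_{k-1}/V_k=1+z_k\bar F_k/U_k$.

### B. Counting the solutions

Regard $\Phi:(V_1,\dots,V_m)\mapsto(\bar s_1,\dots,\bar s_m)$ as a polynomial map of $\mathbb R^{2m}$. Call a solution *regular* if $\det\Phi'\neq0$. Part (a) below is the known count, in the form needed later.

**Lemma 1.** *(a) There are at most $2^m$ regular solutions. If there are $2^m$, there are no other solutions. (b) At most $2^{m-1}$ solutions have $\det\Phi'>0$.*

*Proof.* (a) In (1), $G$ and $U$ are affine in $(\ell,S)$. Thus $H=0$ is a system of $m$ quadratic equations in $\ell$. Distinct solutions have distinct $\ell$, since $V_k=V_{k^-}-z_k\bar G_k/\bar V_{k^-}$.

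The linear change of variables $(\ell,S)\mapsto(\ell,G)$ is invertible. At fixed $G$, the derivative of $H$ in $\ell$ is triangular with diagonal entries $U_{k^-}>0$. Hence the matrix $[H_\ell\;\,H_S]$, in the original variables, has rank $m$. Near a regular solution, $\ell$ is a smooth function of $S$, so $H_S=-H_\ell\,\partial\ell/\partial S$. Therefore $H_\ell$ has rank $m$, and the root is isolated in $\mathbb C^m$.

By Bézout's inequality [12], the zero set of $m$ quadratics has at most $2^m$ irreducible components. This proves (a).

(b) Power balance gives

$$
\sum_k(p_k+q_k)=(\text{an affine function of }V)-\sum_k\frac{\mathrm{Re}\,z_k+\mathrm{Im}\,z_k}{|z_k|^2}\,|V_k-V_{k^-}|^2 .
$$

The right side is bounded above and tends to $-\infty$ as $\|V\|\to\infty$. So $\Phi$ is proper and not surjective, and its degree is zero.

Take $N$ solutions with $\det\Phi'>0$. They persist under small changes of $S$. By Sard's theorem, we may move to a nearby regular value with all $S_k\neq0$, where all preimages have nonzero voltages. Since the degree is zero, there are also at least $N$ solutions with $\det\Phi'<0$. By (a), $2N\le2^m$. ∎

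## III. Voltage stability criteria

### A. Load dynamics

We use the model of [2], [3], with the voltage-dependent rates allowed in [1]. Load $k$ is an admittance $y_k=g_k-jb_k$, so that $p_k=g_kU_k$ and $q_k=b_kU_k$. It restores its demand according to

$$
\dot g_k=-f_k(U_k)\,(p_k-P_k),\qquad \dot b_k=-h_k(U_k)\,(q_k-Q_k),
\tag{3}
$$

where the *rates* $f_k,h_k$ are smooth positive functions.

Near any solution, the admittances determine the voltages. To see this, write Kirchhoff's law as $y_k=\sum_{l\sim k}(V_l/V_k-1)/z_{kl}$, where $z_{kl}$ is the impedance between neighbors $k$ and $l$. A variation $\delta V_k=V_k\xi_k$ with $\xi_0=0$ gives

$$
\delta y_k=\sum_{l\sim k}\frac{V_l}{z_{kl}V_k}\,(\xi_l-\xi_k).
$$

If $\delta y=0$, working inward from the leaves gives $\xi_k=\xi_{k^-}$ for all $k$, so $\xi=0$. Thus $V$ is locally an invertible holomorphic function of $y$.

The linearization of (3) at a solution is

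$$
J=-DA,\qquad A=\frac{\partial(p,q)}{\partial(g,b)},
$$

where $D$ is the positive diagonal matrix of rates. The solution is *stable* if all eigenvalues of $J$ have negative real part.

### B. Upper bound on the number of stable solutions

Stability requires $\det A>0$. By the chain rule,

$$
\det A=\det\Phi'\cdot\left|\det\nolimits_{\mathbb C}(\partial V/\partial y)\right|^2 .
$$

Every stable solution therefore has $\det\Phi'>0$, in line with the classical Jacobian sign test [13]. In particular, two branches that meet at a simple nose have opposite signs and cannot both be stable.

Different feeders do not interact, so Lemma 1(b) applies to each separately. Multiplying the bounds gives the following result.

**Theorem 1.** *For any demands and rates, a radial network with $m$ load buses and $d$ feeders has at most $2^{m-d}\le 2^{m-1}$ stable solutions.*

### C. Small signal criterion for chains

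Let $\Sigma$ be a subset of the $2m$ variables $g_k,b_k$. For each variable in $\Sigma$, hold the corresponding power at its demand. Freeze every other variable at its value at the solution, and let the slack voltage vary. Then (2) makes $U_0$ a function of $U_m$. Define, at the solution,

$$
\chi(\Sigma)=\frac{d\log U_0}{d\log U_m}.
$$

**Lemma 2.** *On a chain, the principal minor of $A$ indexed by $\Sigma$ equals $\chi(\Sigma)\prod_{v\in\Sigma}U_{k(v)}$, where $k(v)$ is the bus of the variable $v$.*

*Proof.* Let $\mathbf y$ collect the variables in $\Sigma$, and $\mathbf s$ the corresponding powers. The minor is the Jacobian determinant of the composition

$$
(\mathbf y,\log U_0)\mapsto(\mathbf y,\log U_m)\mapsto(\mathbf s,\log U_m)\mapsto(\mathbf s,\log U_0).
$$

The first map has determinant $1$, because $U_m/U_0$ depends only on the admittances. At fixed $U_m$, the value of $U_k$ depends only on the admittances beyond bus $k$. So the second map is triangular, with determinant $\prod U_{k(v)}$. The third has determinant $\chi(\Sigma)$. ∎

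We pass from minors to eigenvalues by the argument of Fisher and Fuller [14].

**Lemma 3.** *Consider finitely many nonsingular real $N\times N$ matrices $B$ whose leading principal minors of orders $1,\dots,N-1$ are positive. Choose $d_1>0$, and then $d_2,\dots,d_N>0$ successively small enough. Then each matrix $-\mathrm{diag}(d_i)B$ has $N-1$ eigenvalues with negative real part, and its remaining eigenvalue is real with the sign of $-\det B$.*

*Proof.* Suppose the leading block of order $i-1$ of $-\mathrm{diag}(d_i)B$ is stable. At $d_i=0$, the block of order $i$ has the same eigenvalues and a simple zero. For small $d_i>0$, the former stay in the left half plane and the latter stays real. The determinant shows that its sign is opposite to that of the $i$th leading minor of $B$. Induction on $i$ completes the proof. ∎

## IV. Feeders with the maximal number of stable solutions

A single lightly loaded bus attains the bound for $m=1$. For larger $m$ we prove the following.

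**Theorem 2.** *For every $m\ge2$ and $\delta>0$ there is a chain with $m$ load buses and constant rates such that:*

1. *it has exactly $2^m$ solutions, and each satisfies $\big||V_k|-1\big|<\delta$ at every bus;*
2. *exactly $2^{m-1}$ of them are stable, and each of the others has exactly one unstable eigenvalue.*

*These properties persist under small changes of the impedances, demands and rates. Buses $2,\dots,m$ can be taken to be generators at unity power factor.*

Each line will operate close to its nose, which doubles the number of solutions. The impedance angle of the first line exceeds that of the others by $30^\circ$. With this offset, the value of $U_0$ in (2) is insensitive to first order both to $U_1$ and to the losses in the other lines. As a result, every leading minor except the last is positive at all $2^m$ solutions.

### A. Construction of the high voltage solutions

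Fix $m$, and let $\epsilon>0$ be small. Constants in $O(\cdot)$ may depend on $m$. Define the scales

$$
\gamma_m=\epsilon^m,\qquad \gamma_{k-1}=\epsilon\gamma_k^2,\qquad w_1=1,\qquad w_k=\frac{\epsilon^{k-1}\gamma_1\cdots\gamma_{k-1}}{\gamma_k}\quad(2\le k\le m).
\tag{4}
$$

They are nonnegative integer powers of $\epsilon$. They satisfy $w_2=\epsilon^2\gamma_2$ and $w_2\gamma_2=\epsilon\gamma_1$. For $2\le k<m$,

$$
\frac{w_{k+1}}{w_k}=\epsilon^2\gamma_k\gamma_{k+1},\qquad \frac{w_{k+1}\gamma_{k+1}}{w_k}=\epsilon\gamma_k^2 .
\tag{5}
$$

Put $\eta=e^{j\pi/3}$, $\omega=\eta-1=-\bar\eta$, and $W_k=\sum_{l>k}w_l/w_k$. We specify the impedances and the cumulative demands $T_k=\sum_{l\ge k}S_l$:

$$
\begin{aligned}
z_1&=j,& T_1&=j\omega(1-\gamma_1^2)-\eta W_1,\\
z_k&=\eta/w_k,& T_k&=-w_k(1-\gamma_k^2-W_k)\qquad(k\ge2).
\end{aligned}
\tag{6}
$$

Thus $S_1=-(\sqrt3+j)/2+O(\epsilon)$. For $k\ge2$, the demand $S_k=-w_k(1+O(\epsilon))$ is real and negative.

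Introduce the deviations

$$
u_k=U_k-1,\qquad c_k=\bar z_kF_k-\omega,\qquad \lambda_k=\frac{|\omega+c_k|^2}{1+u_k}-1,\qquad \Lambda_k=\sum_{l>k}\frac{w_l}{w_k}\lambda_l .
$$

The loss in line $l\ge2$ is $z_l\ell_l=\eta w_l(1+\lambda_l)$. Hence $F_k=T_k+\eta w_k(W_k+\Lambda_k)$, which gives

$$
c_1=-\omega\gamma_1^2-j\eta\Lambda_1,\qquad c_k=-\omega\gamma_k^2+(1-\omega)W_k+\Lambda_k\quad(k\ge2).
\tag{7}
$$

Let $L(c)=2\,\mathrm{Re}(\bar\eta c)$. The voltage equation in (2) reads $U_{k-1}U_k=|\eta+u_k+c_k|^2$, that is,

$$
u_{k-1}(1+u_k)=L(c_k)+|u_k+c_k|^2 .
\tag{8}
$$

Since $L(1)=L(\omega)=1$ and $L(j\eta)=0$, we have exactly

$$
L(c_1)=-\gamma_1^2,\qquad L(c_k)=-\gamma_k^2+\Lambda_k\quad(k\ge2).
\tag{9}
$$

Now set $u_0=0$ and $u_k=\gamma_kx_k$, with $x$ in a bounded set. Read from $k=m$ downward, (7) defines $c_k$ and $\lambda_k$ as real-analytic functions of $(x,\epsilon)$ near $\epsilon=0$. By (5), $W_k=O(\epsilon\gamma_k)$ for $k\ge2$. Downward induction, using (5) and $w_2\gamma_2=\epsilon\gamma_1$, then gives

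$$
\Lambda_k=O(\epsilon\gamma_k^2)\ \ (k\ge2),\qquad \Lambda_1=O(\epsilon\gamma_1),\qquad c_k=O(\epsilon\gamma_k),\qquad \lambda_k=O(\gamma_k).
$$

Also $u_{k-1}=O(\epsilon\gamma_k^2)$. Dividing (8) by $\gamma_k^2$ and using (9), we obtain

$$
x_k^2-1=\epsilon R_k(x,\epsilon),\qquad k=1,\dots,m,
$$

with $R_k$ analytic. By the implicit function theorem, each sign vector $\sigma\in\{-1,1\}^m$ gives a solution with

$$
u_k=\gamma_k\big(\sigma_k+O(\epsilon)\big).
\tag{10}
$$

For small $\epsilon$, these $2^m$ solutions are distinct and lie in the prescribed band.

### B. Stability of the constructed solutions

Fix one of these solutions and an index $1\le k\le m$. Let $\Sigma_k$ consist of all variables of buses $1,\dots,k$. We determine the sign of $\chi(\Sigma_k)$.

The admittances beyond bus $k$ are frozen, so $U_m$ and $G_{k+1}$ are proportional to $U_k$. Let a prime denote $d/du_k$. Then $\chi(\Sigma_k)=U_ku_0'$, and (2) gives

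$$
F_k'=G_{k+1}/U_k,\qquad F_{i-1}'=F_i'+\eta w_i\lambda_i'\quad(2\le i\le k).
\tag{11}
$$

Here $G_{m+1}=0$, and for $k<m$,

$$
G_{k+1}=\eta w_{k+1}(\omega+c_{k+1}+1+\lambda_{k+1}).
\tag{12}
$$

The definitions of $c_i$ and $\lambda_i$ give $|c_i'|=|F_i'|/w_i$ and $\lambda_i'=O(|u_i'|+|c_i'|)$. Equation (8) holds for arbitrary loads, and its derivative is

$$
U_iu_{i-1}'=L(c_i')+2\,\mathrm{Re}\big[(u_i+\bar c_i)(u_i'+c_i')\big]-u_{i-1}u_i' .
\tag{13}
$$

Put $\Gamma_i=\gamma_{i+1}\cdots\gamma_k$, with $\Gamma_k=1$. We claim that, for $1\le i\le k$,

$$
u_i'=\Gamma_i\big(2^{k-i}\sigma_{i+1}\cdots\sigma_k+O(\epsilon)\big),\qquad
c_i'=\begin{cases}O(\epsilon\gamma_i\Gamma_i),&i\ge2,\\ O(\epsilon\Gamma_1),&i=1.\end{cases}
\tag{14}
$$

For $i=k$, we have $u_k'=1$, and $c_k'$ is $O(w_{k+1}/w_k)$ if $k<m$ and zero if $k=m$. So the claim holds.

Assume it for some $i\ge2$. By (10) and (13),

$$
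u_{i-1}'=2\sigma_i\gamma_iu_i'+O(\epsilon\gamma_i\Gamma_i),
$$

which is the first estimate for $i-1$. By (11), $c_{i-1}'=O(w_i\Gamma_i/w_{i-1})$. The quantity $w_i\Gamma_i/w_{i-1}$ equals $\epsilon^2\gamma_{i-1}\Gamma_{i-1}$ if $i\ge3$, and $\epsilon^2\Gamma_1$ if $i=2$. This proves (14).

Applying (13) to the first line gives

$$
U_1u_0'=L(c_1')+\gamma_1\cdots\gamma_k\big(2^k\sigma_1\cdots\sigma_k+O(\epsilon)\big).
\tag{15}
$$

The term $L(c_1')=L(-jF_1')$ can be computed exactly. For any complex $\zeta$ we have $L(-j\eta\zeta)=2\,\mathrm{Im}\,\zeta$. The loss terms in (11) are real multiples of $\eta$, so they drop out. Thus $L(c_1')=0$ for $k=m$. For $k<m$, (12) gives

$$
L(c_1')=\frac{2w_{k+1}\,\mathrm{Im}(\omega+c_{k+1})}{U_k}=w_{k+1}\big(\sqrt3+O(\epsilon)\big).
$$

This positive term dominates (15), because by (4)

$$
\frac{\gamma_1\cdots\gamma_k}{w_{k+1}}=\frac{\gamma_{k+1}}{\epsilon^k}\le\epsilon^{m-k}\le\epsilon .
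$$

For small $\epsilon$, all $2^m$ solutions therefore satisfy

$$
\chi(\Sigma_k)>0\quad(k<m),\qquad \operatorname{sign}\chi(\Sigma_m)=\sigma_1\cdots\sigma_m .
\tag{16}
$$

One more sensitivity is needed. For $\Sigma=\{b_1\}$, differentiation in $u_1$ gives $F_1'=(F_1-jQ_1)/U_1$. Hence $c_1'=\omega+\tfrac12+O(\epsilon)$, and (13) yields

$$
\chi(\{b_1\})=\tfrac32+O(\epsilon)>0 .
\tag{17}
$$

*Proof of Theorem 2.* Fix $\epsilon$ small enough for the preceding conclusions to hold. By (16) and Lemma 2, the $2^m$ solutions are regular. By Lemma 1(a), there are no others. This proves the first statement.

For $k\ge2$ we have $b_k=0$ at every solution. The row of $A$ belonging to $q_k$ then has a single nonzero entry, $U_k$, on the diagonal. These variables contribute the eigenvalues $-h_kU_k<0$. They can be deleted without changing the sign of any principal minor.

Order the remaining variables as $b_1,g_1,g_2,\dots,g_m$. By Lemma 2, (16) and (17), all leading minors except the last are positive, and the last has the sign of $\sigma_1\cdots\sigma_m$. Apply Lemma 3 to these $2^m$ matrices. It gives one set of constant rates

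$$
h_1\gg f_1\gg f_2\gg\dots\gg f_m,
$$

with $h_2,\dots,h_m$ arbitrary, for which the $2^{m-1}$ solutions with $\sigma_1\cdots\sigma_m=1$ are stable. Each of the others has one positive eigenvalue and the rest in the open left half plane.

All the equilibria are hyperbolic, so they persist with the same stability type under small changes of the data. Lemma 1(a) again excludes further solutions. ∎

The criterion in [1] treats the reactive powers as fixed and lets only the conductances evolve. This replaces $A$ by its Schur complement with respect to the susceptances. By (17), the leading minors of the complement have the signs in (16). So Theorem 2 also holds for that reduced model. The upper bound of Theorem 1 is claimed only for the full dynamics (3).

### C. Branched networks

**Corollary.** *Let a tree have $m$ load buses, of which $\nu$ are leaves, and let $\delta>0$. For suitable impedances, demands and constant rates, it has at least $2^{m-\nu}$ stable solutions with $\big||V_k|-1\big|<\delta$ at every bus.*

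In particular, the bound $2^{m-d}$ is attained whenever every feeder is a chain.

*Proof.* We use induction on $m$, the case $m=1$ being clear. It suffices to treat one feeder. Choose a path from the slack bus to a leaf, with $m_0$ load buses. The other buses form subtrees attached to this path. Regard the attachment bus of each subtree as its slack bus.

By induction, the subtrees can be given data with $2^{(m-m_0)-(\nu-1)}$ combinations of stable solutions in the band. These persist for attachment voltage magnitudes within some $\delta'\le\delta$ of $1$. Give the path the data of Theorem 2 for the band $\delta'$.

In the subtrees, replace $z_k$ by $z_k/t$ and $S_k$ by $tS_k$, and write the admittances as $t\hat y_k$. For given attachment voltages, the equations for $\hat y$ do not depend on $t$. Each subtree loads the path with $t$ times a smooth function of $\hat y$. At $t=0$ the linearization is therefore block triangular, and there are at least

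$$
2^{m_0-1}\cdot2^{m-m_0-\nu+1}=2^{m-\nu}
$$

stable equilibria in the band. They persist for small $t>0$. ∎

## V. Three-bus examples

The construction above uses widely separated impedances. The following examples have lines of equal impedance magnitude and can be checked by hand. In both, $u=U_2$.

### A. Two stable solutions within the voltage limits

Take, in per unit,

$$
z_1=j,\quad z_2=0.6+0.8j,\quad S_1=-0.597-1.045j,\quad S_2=-0.5+0.2j .
$$

Equations (2) give $U_1=u-0.28+0.29/u$ and $U_0U_1=|M|^2$, where

$$
M=U_1-jF_1=\Big(u-1.125+\frac{0.522}{u}\Big)+j\Big(1.097-\frac{0.174}{u}\Big).
$$

The solutions are the positive roots of $E(u)=|M|^2-U_1=U_1(U_0-1)$. Substitution gives the following rounded values.

| $u$ | $U_1$ | $\mathrm{Re}\,M$ | $\mathrm{Im}\,M$ | $10^3E$ |
|---|---|---|---|---|
| 0.81 | 0.88802 | 0.32944 | 0.88219 | $-1.24$ |
| 0.90 | 0.94222 | 0.35500 | 0.90367 | $+0.42$ |
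| 1.00 | 1.01000 | 0.39700 | 0.92300 | $-0.46$ |
| 1.20 | 1.16167 | 0.51000 | 0.95200 | $+4.74$ |

The quartic $u^2E$ is positive at $u=0$, so it has four simple positive roots. Those in $(0.81,0.9)$ and $(1,1.2)$ have $dE/du>0$. The functions $U_1$, $\mathrm{Re}\,M$ and $\mathrm{Im}\,M$ increase on $[0.81,1.2]$. At both of these roots, all voltage magnitudes therefore lie in $(0.9,1.1)$.

Put

$$
\kappa=2\,\mathrm{Re}(-jS_1\bar M)=2\,(0.597\,\mathrm{Im}\,M-1.045\,\mathrm{Re}\,M).
$$

The table and monotonicity give $0<\kappa<0.5$ on both intervals. Differentiating (2) at either root, we find

$$
\chi(\{g_1,b_1\})=1-\frac{\kappa}{U_1},\qquad
\chi(\{g_2,b_2\})=\frac{u}{U_1}\Big(\frac{dE}{du}+\frac{\kappa}{U_1}\frac{dU_1}{du}\Big),\qquad
\chi(\Sigma_2)=\frac{u}{U_1}\frac{dE}{du}.
$$

All three are positive.

Suppose that each load restores its active and reactive power at the same rate, $h_k=f_k$. The component of $g_k+jb_k$ perpendicular to $S_k$ then decays at the rate $f_kU_k$. By Lemma 2, the remaining $2\times2$ block of $A$ has positive diagonal entries and positive determinant. The corresponding block of $J$ has negative trace and positive determinant.

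Both compliant solutions are thus stable for **every** choice of the positive functions $f_1=h_1$ and $f_2=h_2$. No separation of time scales is needed.

### B. Two stable solutions without reversal

Take

$$
z_1=z_2=j,\qquad S_1=\frac{308+24j}{1600},\qquad S_2=\frac{12+15j}{1600}.
$$

Equations (2) are homogeneous, so we multiply all powers and squared voltages by $1600$. They become

$$
\ell_2=\frac{|s_2|^2}{u},\quad U_1=u+2q_2+\ell_2,\quad F_1=s_1+s_2+j\ell_2,\quad U_0=U_1+2\,\mathrm{Im}F_1+\frac{|F_1|^2}{U_1},
$$

with $U_0=1600$ at a solution. With a prime now denoting $d/d\log u$,

$$
U_0'=\Big(1-\frac{|F_1|^2}{U_1^2}\Big)U_1'+\frac{2\,\mathrm{Re}F_1}{U_1}\,\mathrm{Re}F_1'+2\Big(1+\frac{\mathrm{Im}F_1}{U_1}\Big)\mathrm{Im}F_1' .
\tag{18}
$$

One solution is $u=9$, with $\ell_2=41$, $U_1=80$ and $F_1=320+80j$. There (18) reads $U_0'=-16U_1'+8\,\mathrm{Re}F_1'+4\,\mathrm{Im}F_1'$, and the derivatives are as follows.

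| $\Sigma$ | $U_1'$ | $F_1'$ | $U_0'$ |
|---|---|---|---|
| $\{b_1\}$ | $80$ | $320+56j$ | $1504$ |
| $\{b_1,b_2\}$ | $0$ | $12-9j$ | $60$ |
| $\{b_1,b_2,g_1\}$ | $0$ | $12-9j$ | $60$ |
| $\{b_1,b_2,g_1,g_2\}$ | $-32$ | $-41j$ | $348$ |

A second solution lies in $1400<u<1500$, since $U_0<1582$ at the left endpoint and $U_0>1608$ at the right one. At this solution $|F_1|<U_1/4$. For every $\Sigma$ we have $p_2',q_2'\ge0$, so $\ell_2'\ge-\ell_2>-1$ and $U_1'>1399$. It follows that $\mathrm{Re}F_1'\ge0$ and $\mathrm{Im}F_1'>-1$. Then (18) gives $U_0'>0$.

By Lemmas 2 and 3, both solutions are stable when $h_1\gg h_2\gg f_1\gg f_2$. The first is a low voltage state, with $|V_2|=0.075$ p.u. Thus consumption of active and reactive power at every bus does not exclude multistability, contrary to the assertion in [1]. There is no conflict with [5], which characterizes the high voltage solution by static properties.

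## VI. Conclusion

Under admittance load dynamics, the maximal number of stable load flow solutions of a radial network with $m$ load buses is exactly $2^{m-1}$. The maximum is attained on an open set of parameters, with all voltage magnitudes as close to nominal as desired. Small signal stability and voltage compliance together therefore do not identify a unique operating point, even with three buses.

This is a worst-case result. In the extremal feeders, the angle across each line is close to $60^\circ$, the impedance ratios grow doubly exponentially with $m$, and the load time constants are widely separated. It remains open how many stable solutions are possible when these quantities are restricted. For a prescribed branched tree, the exact maximum between $2^{m-\nu}$ and $2^{m-d}$ is also open.
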